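\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremz}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\reg}{reg}

\title{Forbidding a matching makes Betti numbers polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a Betti number of an edge ideal vanishes, certain induced subgraphs are forbidden, and extremal graph theory can then be used to study the other Betti numbers. Engstr\"om and Orlich obtained results about almost all graphs in this way. We prove a related result about all graphs.

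Let $G$ be a graph on $n\ge2\nu$ vertices with $\beta_{\nu,2\nu+2}(I_G)=0$, that is, without an induced matching of $\nu+1$ edges. We prove that the total Betti number of its independence complex, and even the total rank of the minimal free resolution of its cover ideal, is at most $(Cn/\nu)^{48\nu}$ for an absolute constant $C$. The exponent is optimal up to a constant factor. This settles a problem left open by Adiprasito, Nevo and Tancer: the total Betti number of a flag complex without induced four-cycles is bounded by a polynomial in the number of vertices. In that case we improve their bound $n^{O(\log n)}$ to $n^{4+o(1)}$.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices, with edge ideal $I_G$ and independence complex $\Ind(G)$. We write $b(G)$ for the sum of the reduced Betti numbers of $\Ind(G)$ over a field. This number can be as large as $4^{n/5}$, see~\cite{Ad}.

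Adiprasito, Nevo and Tancer~\cite{ANT} studied the maximum $b_H(n)$ of $b(G)$ over the graphs on at most $n$ vertices with no induced copy of a fixed graph $H$. They determined its exponential growth rate for every $H$. If $H$ is an induced subgraph of a matching, then the growth is subexponential, and its order was not known. The central case is that of two disjoint edges, which becomes the four-cycle in their language of clique complexes. For it they proved
$$cn^{3/2}\le b_H(n)\le n^{O(\log n)},$$
and left open whether $b_H(n)$ is bounded by a polynomial. We show that it is, for every induced subgraph $H$ of a matching.

Our formulation in terms of a vanishing Betti number follows Engstr\"om and Orlich~\cite{EO}. They use Hochster's formula to turn a vanishing Betti number into a forbidden disjoint union of cliques, apply a theorem of extremal graph theory, and carry the conclusion back to the Betti table. A matching with $\nu+1$ edges is the simplest of their \emph{parabolic clusters}, and it is forbidden exactly when $\beta_{\nu,2\nu+2}(I_G)=0$. Their main theorem gives a polynomial bound on $b(G)$ for \emph{almost all} such graphs (Example~\ref{ex:template}). The graphs with the most homology are not typical. We use the fact that these graphs have few maximal independent sets.

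Maximal independent sets correspond to the generators of the \emph{cover ideal} $J_G$, the Alexander dual of $I_G$. Let $B(G)$ be the sum of the ranks of all the modules in a minimal free resolution of $J_G$. One always has $b(G)\le B(G)$. Our first main result extends the classical bound on the generators of $J_G$ to all of its syzygies.

\begin{theoremz}[Theorem~\ref{thm:main1}]
There is an absolute constant $C$ such that, over any field, every graph $G$ on $n\ge2\nu\ge2$ vertices with $\beta_{\nu,2\nu+2}(I_G)=0$ satisfies
$$b(G)\le B(G)\le(Cn/\nu)^{48\nu}.$$
\end{theoremz}

It follows that no growth between polynomial and exponential occurs.

\begin{theoremz}[Theorem~\ref{thm:main2}]
If $H$ has maximum degree at most one, then $b_H(n)$ is bounded by a polynomial in $n$. Otherwise $b_H(n)\ge2^{\lfloor n/6\rfloor}$.
\end{theoremz}

A graph is \emph{gap-free} if it has no induced matching with two edges, or equivalently if its complement has no induced four-cycle. For these graphs a separate argument gives a much smaller exponent.

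\begin{theoremz}[Theorem~\ref{thm:gapfree}]
Every gap-free graph $G$ on $n\ge2$ vertices satisfies $b(G)=O(n^4\log^{20}n)$.
\end{theoremz}

\subsection{Outline of the paper}

Section~\ref{sec:background} collects what we need from graph theory and commutative algebra. In Section~\ref{sec:essential} we show that only few multidegrees occur in the resolution of $J_G$. Section~\ref{sec:reduction} is the core of the paper. There we prove, for arbitrary simplicial complexes, that if few multidegrees occur in every minor, then their multiplicities are small as well. The first two theorems above are deduced in Section~\ref{sec:main}.

In Section~\ref{sec:sharp} we discuss the size of the exponent and treat gap-free graphs. Section~\ref{sec:higher} extends the polynomial bound to ideals with generators of higher degree. We close in Section~\ref{sec:last} with a polynomial-time algorithm and two questions.

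\subsection{Relation to papers on graphs without large induced matchings}

The polynomial bound on the number of maximal independent sets is due to Farber~\cite{Fa} for gap-free graphs. In general it goes back to Balas and Yu~\cite{BY}, Alekseev~\cite{Al}, and Farber, Hujter and Tuza~\cite{FHT}. This bound alone says little about homology. Indeed, any complex on $N$ vertices is homotopy equivalent to the nerve of its facets, which has at most $N$ facets.

Dao, Huneke and Schweig~\cite{DHS} proved that $\reg(I_G)=O(\log n)$ for gap-free graphs, which also gives $b(G)\le n^{O(\log n)}$ by counting faces. No polynomial bound can be obtained by such a count, because the regularity of gap-free graphs is unbounded~\cite{CKV,JS}. As far as we know, no polynomial bound on $b(G)$ has been published, even for gap-free graphs.

Hereditary classes in which the total Betti number grows polynomially were singled out by Kalai and Meshulam in connection with fractional Helly theorems, see~\cite[Section~2.5]{BK}. Theorem~\ref{thm:main2} identifies these classes among those defined by one forbidden induced subgraph.

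\section{Background}\label{sec:background}

\subsection{Tools from graph theory: maximal independent sets}

Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and we use the same notation for sets of vertices. The \emph{induced matching number} $\iota(G)$ is the largest number of edges in an induced matching of $G$. It does not increase when we pass to an induced subgraph. We abbreviate $W\cup\{v\}$ and $W\setminus\{v\}$ by $W+v$ and $W-v$. We will use the standard estimate $\sum_{i\le k}\binom ni\le(en/k)^k$ for $1\le k\le n$.

The following is our extremal input. We include the short proof.

\begin{lemma}[Alekseev~\cite{Al}]\label{lem:alekseev}
A graph has at most as many maximal independent sets as induced matchings, the empty matching included. In particular, if $G$ has at most $n$ vertices and $\iota(G)\le\nu$, where $n\ge2\nu\ge2$, then $G$ has at most $(en/2\nu)^{2\nu}$ maximal independent sets.
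\end{lemma}

\begin{proof}
Let $M(G)$ be the number of maximal independent sets, and fix a vertex $v$. The maximal independent sets $A$ for which $A-v$ is maximal in $G-v$ are determined by $A-v$. For any other $A$ we have $v\in A$, and some $u\notin A$ has no neighbor in $A-v$. Then $u$ is adjacent to $v$, and $A-v$ is a maximal independent set of $G-N[\{u,v\}]$. Hence
$$M(G)\le M(G-v)+\sum_{u\in N(v)}M(G-N[\{u,v\}]).$$
The number of induced matchings satisfies this recursion with equality, and both numbers are $1$ for the graph with no vertices. The last claim holds because an induced matching is determined by its vertex set.
\end{proof}

\subsection{Combinatorial commutative algebra: minors and Hochster's formula}

A \emph{complex} $\Delta$ on a finite ground set $V$ is a non-empty family of subsets of $V$, its \emph{faces}, that is closed under taking subsets. We do not require the singletons to be faces. \emph{Facets} are maximal faces. Fix a field $\mathbb K$ and put
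$$b(\Delta):=\sum_{i\ge-1}\dim_{\mathbb K}\tilde H_i(\Delta;\mathbb K).$$
Thus $b(\{\emptyset\})=1$, while $b$ vanishes on a simplex with at least one vertex. Always $b(\Delta)\le2^{|V|}$.

\begin{definition}
For a face $T$ and a set $W\subseteq V\setminus T$, the complex
$$\Delta(T,W):=\{\sigma\subseteq W\mid\sigma\cup T\in\Delta\}$$
on the ground set $W$ is a \emph{minor} of $\Delta$. We write $b(T,W):=b(\Delta(T,W))$, and we put $b(T,W):=0$ if $T$ is not a face. The minor $\Delta(T,V\setminus T)$ is the \emph{link} $\lk T$.
\end{definition}

A minor of a minor is a minor. For $\Delta=\Ind(G)$, the minor $\Delta(T,W)$ has the same faces as $\Ind(G[W\setminus N(T)])$.

Let $I_\Delta$ be the Stanley--Reisner ideal of $\Delta$. Its Alexander dual $I_\Delta^\vee$ is generated by the monomials $\prod_{v\notin A}x_v$, where $A$ is a facet. We identify squarefree multidegrees with subsets of $V$. The two forms of Hochster's formula~\cite[Corollaries~5.12 and~1.40]{MS} are
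$$\beta_{i,W}(I_\Delta)=\dim\tilde H_{|W|-i-2}(\Delta(\emptyset,W)),\qquad
\beta_{i,V\setminus\sigma}(I_\Delta^\vee)=\dim\tilde H_{i-1}(\lk\sigma),$$
where $\sigma$ is a face and $I_\Delta^\vee$ has no other non-zero multigraded Betti numbers. The sum of all Betti numbers of $I_\Delta^\vee$ is therefore
$$B(\Delta):=\sum_{\sigma\in\Delta}b(\lk\sigma),\qquad\text{and}\qquad b(\Delta)\le B(\Delta)\le3^{|V|}.$$
For $\Delta=\Ind(G)$ we get $I_G$, $J_G$, $b(G)$ and $B(G)$. By the K\"unneth formula for joins, $b(G)$ and $B(G)$ are multiplicative under disjoint unions of graphs. The graded Betti number $\beta_{\nu,2\nu+2}(I_G)$ counts the induced matchings with $\nu+1$ edges~\cite{Ka}, so it vanishes exactly when $\iota(G)\le\nu$.

The topology in our upper bounds is contained in the following standard lemma.

\begin{lemma}\label{lem:les}
Let $T,W,A\subseteq V$, with $T$ and $W$ disjoint.
\begin{enumerate}
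\item[(a)] If $v\notin T\cup W$, then each of the numbers $b(T,W)$, $b(T,W+v)$ and $b(T+v,W)$ is at most the sum of the other two.
\item[(b)] $b(\Delta)\le\sum_{\tau\subseteq V\setminus A}b(\tau,A)$.
\item[(c)] $b(T,W)\le\sum b(\lk\sigma)$, where the sum is over the faces $\sigma\supseteq T$ disjoint from $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T+v$ is not a face, then $b(T+v,W)=0$ and the other two numbers are equal. Otherwise, the augmented chain complex of $\Delta(T,W+v)$ modulo that of $\Delta(T,W)$ is a shift of that of $\Delta(T+v,W)$. The long exact sequence gives (a).

For (b), start from $b(\emptyset,V)$ and apply $b(T,W+v)\le b(T,W)+b(T+v,W)$ to each $v\notin A$ in turn. For (c), apply $b(T,W)\le b(T,W+v)+b(T+v,W)$ to each $v\notin T\cup W$ in turn.
\end{proof}

For graphs, part (a) gives
\begin{equation}\label{eq:vertex}
|b(G)-b(G-v)|\le b(G-N[v]).
\end{equation}

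\begin{example}\label{ex:template}
A \emph{$(\nu,1)$-template} is a graph whose vertices can be partitioned into $\nu$ cliques and an independent set $A$. Every minor of its independence complex with ground set $A$ is a simplex or $\{\emptyset\}$. An independent set meets each clique at most once, so Lemma~\ref{lem:les}(b) gives $b(G)\le(1+n/\nu)^\nu$. By~\cite{EO}, almost every graph with $\beta_{\nu,2\nu+2}(I_G)=0$ is a $(\nu,1)$-template. Example~\ref{ex:lower} shows that this bound on $b(G)$ does not hold for all such graphs.
\end{example}

\section{Essential faces}\label{sec:essential}

\begin{definition}
A face $\sigma$ of a complex is \emph{essential} if $b(\lk\sigma)>0$.
\end{definition}

The essential faces are the complements of the multidegrees that occur in the minimal resolution of $I_\Delta^\vee$. Every facet is essential.

\begin{example}\label{ex:clique}
For $a\ge2$ the complex $\Ind(K_a)$ consists of $a$ points. The points and the empty face are essential, $b(K_a)=a-1$ and $B(K_a)=2a-1$. Hence a matching with $k$ edges has $b=1$ and $B=3^k$.
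\end{example}

For $r=2$, the next argument is the one behind the known bounds on the homology of independence complexes in terms of domination, see for instance~\cite{DS}.

\begin{lemma}\label{lem:intersection}
Suppose that every minimal non-face of $\Delta$ has at most $r$ elements, where $r\ge1$. Then every essential face is an intersection of $r$ facets, not necessarily distinct.
\end{lemma}

\begin{proof}
Every minimal non-face of a minor $\Delta(T,W)$ has the form $F\cap W$, where $F$ is a minimal non-face of $\Delta$. So the hypothesis passes to links, and it is enough to show the following: if $b(\Delta)>0$, then some $r$ facets have empty intersection. We use induction on $r$. For $r=1$ the complex is a simplex, and $b(\Delta)>0$ forces $\Delta=\{\emptyset\}$.

Let $r\ge2$ and choose a facet $A$. By Lemma~\ref{lem:les}(b), there is a face $\tau\subseteq V\setminus A$ such that $\Gamma:=\Delta(\tau,A)$ has $b(\Gamma)>0$. No non-face of $\Delta$ is contained in $A$, so the minimal non-faces of $\Gamma$ have at most $r-1$ elements. By induction $\Gamma$ has facets $\rho_1,\dots,\rho_{r-1}$ with empty intersection. Extend $\tau\cup\rho_i$ to a facet $A_i$ of $\Delta$. Then $A_i\cap A$ is a face of $\Gamma$ containing $\rho_i$, so it equals $\rho_i$. Hence $A\cap A_1\cap\dots\cap A_{r-1}=\emptyset$.
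\end{proof}

\begin{corollary}\label{cor:few}
Let $\iota(G)\le\nu$ with $\nu\ge1$, and put $d=4\nu$. Every minor of $\Ind(G)$ on $m\ge d$ elements has at most $(6m/d)^d$ essential faces.
\end{corollary}

\begin{proof}
The minor has the faces of the independence complex of an induced subgraph with at most $m$ vertices. By Lemmas~\ref{lem:alekseev} and~\ref{lem:intersection}, it has at most $(em/2\nu)^{4\nu}=(2em/d)^d$ essential faces.
\end{proof}

\section{Results on complexes with few essential faces}\label{sec:reduction}

We now bound the homology of a complex by that of a few much smaller minors. The idea is to choose a small set $R$ that meets all large essential faces, and to apply Lemma~\ref{lem:les}(a) only to elements outside $R$. By Lemma~\ref{lem:les}(c), a minor $\Delta(T,W)$ with $R\subseteq W$ then has no homology unless $T$ lies in a small essential face. Such sets $T$ are rare, so the branching can be made to end quickly. The random choice of $R$ and the recursive definition of rich sets below are standard devices in extremal combinatorics.

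\begin{proposition}\label{prop:reduction}
Let $\Delta$ be a complex on $n\ge1$ elements with at most $N$ essential faces. Let $j\ge1$ be an integer and $s>0$ a real number, and put
$$\ell:=\frac ns\ln N+1+sN^{1/j}.$$
If $b(\Gamma)\le L$ for every minor $\Gamma$ of $\Delta$ on at most $\ell$ elements, then
$$b(\Delta)\le L\sum_{i<j}\binom ni.$$
\end{proposition}

\begin{proof}
Choose $t:=\lfloor(n/s)\ln N\rfloor+1$ elements of $V$ independently and uniformly at random. A given set with more than $s$ elements is missed with probability at most $e^{-ts/n}<1/N$. Hence there is a set $R$ with $|R|\le t$ that meets every essential face with more than $s$ elements.

Put $M:=sN^{1/j}$. We call each set $T\subseteq V\setminus R$ with $|T|\le j$ either \emph{rich} or \emph{poor}, by downward induction on its size.
\begin{itemize}
\item If $|T|=j$, then $T$ is rich when it lies in an essential face with at most $s$ elements.
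\item If $|T|<j$, then $T$ is rich when $T+v$ is rich for more than $M$ elements $v\notin R\cup T$.
\end{itemize}
The empty set is poor. Otherwise there would be more than $M^j=Ns^j$ sequences of $j$ distinct elements that form a rich set. But each of these sequences lies in an essential face with at most $s$ elements, and such a face contains at most $s^j$ of them.

For disjoint sets $T$ and $W$, let $q(T,W)$ be the number of sets $T'$ with $T\subseteq T'\subseteq T\cup W$ and $|T'|<j$. We claim that
\begin{equation}\label{eq:claim}
b(T,W)\le L\,q(T,W)\qquad\text{whenever $T$ is poor and $R\subseteq W\subseteq V\setminus T$.}
\end{equation}
We use induction on $|W|$ and distinguish three cases.

Suppose that $|T|=j$. If $b(T,W)>0$, then Lemma~\ref{lem:les}(c) gives an essential face $\sigma\supseteq T$ disjoint from $W$. Since $\sigma$ misses $R$, it has at most $s$ elements. This would make $T$ rich, so $b(T,W)=0$.

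Suppose that $|T|<j$ and $|W|\le\ell$. Then $b(T,W)\le L$ and $q(T,W)\ge1$.

Finally, suppose that $|T|<j$ and $|W|>\ell$. Then $|W\setminus R|>M$. Since $T$ is poor, there is an element $v\in W\setminus R$ such that $T+v$ is poor. The induction hypothesis applies to $(T,W-v)$ and to $(T+v,W-v)$. With Lemma~\ref{lem:les}(a) we get
$$b(T,W)\le L\,q(T,W-v)+L\,q(T+v,W-v)=L\,q(T,W).$$
This proves \eqref{eq:claim}. The proposition is the case $T=\emptyset$ and $W=V$.
\end{proof}

If $N$ is polynomial in $n$, then $j$ can be taken constant while $\ell$ is a power of $n$ with exponent less than one. On iterating, the exponents of the costs form a convergent geometric series.

\begin{theorem}\label{thm:general}
There is an absolute constant $C_0$ with the following property. Let $d\ge1$ be an integer and let $\Delta$ be a complex on $n\ge d$ elements. Suppose that every minor of $\Delta$ on $m\ge d$ elements has at most $(6m/d)^d$ essential faces. Then
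$$B(\Delta)\le(C_0n/d)^{12d}.$$
\end{theorem}

\begin{proof}
Fix $x_0\ge1024$ such that $\ln(6x)+4\le x^{1/20}$ for all $x\ge x_0$, and put $K:=2^{x_0}$. We show by induction on $m$ that every minor $\Gamma$ of $\Delta$ on $m$ elements satisfies
\begin{equation}\label{eq:induction}
b(\Gamma)\le K^d\max\{1,m/d\}^{11d}.
\end{equation}
Write $x=m/d$. If $x\le x_0$, then $b(\Gamma)\le2^m\le K^d$.

If $x>x_0$, we apply Proposition~\ref{prop:reduction} to $\Gamma$ with
$$N=(6x)^d,\qquad j=2d,\qquad s=dx^{1/4}.$$
With these values
$$\ell=dx^{3/4}\ln(6x)+1+\sqrt6\,dx^{3/4}\le dx^{3/4}\big(\ln(6x)+4\big)\le dx^{4/5}<m.$$
By induction we may take $L=K^dx^{44d/5}$. Moreover $\sum_{i<2d}\binom mi\le(ex/2)^{2d}\le(2x)^{2d}$. Therefore
$$b(\Gamma)\le K^d\big(4x^{54/5}\big)^d\le K^dx^{11d},$$
because $x^{1/5}\ge4$. This proves \eqref{eq:induction}.

The sum defining $B(\Delta)$ has at most $(6n/d)^d$ non-zero terms, and each of them is at most $K^d(n/d)^{11d}$ by \eqref{eq:induction}. So $C_0=(6K)^{1/12}$ works.
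\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main1}
There is an absolute constant $C$ such that, over any field, every graph $G$ on $n\ge2\nu\ge2$ vertices with $\beta_{\nu,2\nu+2}(I_G)=0$ satisfies
$$b(G)\le B(G)\le(Cn/\nu)^{48\nu}.$$
\end{theorem}

\begin{proof}
The hypothesis says that $\iota(G)\le\nu$. If $n\ge4\nu$, then Corollary~\ref{cor:few} and Theorem~\ref{thm:general}, with $d=4\nu$, give $B(G)\le(C_0n/4\nu)^{48\nu}$. If $n<4\nu$, then $B(G)\le3^{4\nu}\le(n/\nu)^{48\nu}$. We may take $C=\max\{1,C_0/4\}$.
\end{proof}

The theorem applies to every induced subgraph of $G$. By Hochster's formula, one vanishing Betti number thus controls all multigraded Betti numbers of $I_G$: for every set $W$ of at least $2\nu$ vertices,
$$\sum_i\beta_{i,W}(I_G)=b(G[W])\le(C|W|/\nu)^{48\nu}.$$

The second half of the next theorem is known in a sharper form from~\cite{ANT}. We include it to display the dichotomy.

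\begin{theorem}\label{thm:main2}
If $H$ has maximum degree at most one, then $b_H(n)$ is bounded by a polynomial in $n$. Otherwise $b_H(n)\ge2^{\lfloor n/6\rfloor}$.
\end{theorem}

\begin{proof}
If $H$ has $h\ge1$ vertices and maximum degree at most one, then it is an induced subgraph of a matching with $h$ edges. Every graph without an induced $H$ then has $\iota(G)\le h$, and Theorem~\ref{thm:main1} applies.

Otherwise $H$ contains an induced path on three vertices or a triangle. In the first case, a disjoint union of $k$ triangles has no induced $H$, and it has $b=2^k$. In the second case we take a disjoint union of $k$ six-cycles. The independence complex of a six-cycle consists of two filled triangles joined by three edges, so again $b=2^k$.
\end{proof}

\section{How large is the exponent?}\label{sec:sharp}

\subsection{Lower bounds}

\begin{example}\label{ex:lower}
Let $n\ge2\nu$, and let $G$ be a disjoint union of $\nu$ cliques, each with at least $\lfloor n/\nu\rfloor$ vertices and with $n$ vertices in total. Then $\iota(G)=\nu$, and Example~\ref{ex:clique} gives
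$$B(G)\ge(2\lfloor n/\nu\rfloor-1)^\nu\ge(n/\nu)^\nu.$$
Together with Theorem~\ref{thm:main1}, this shows that the maximum of $B(G)$ is $(n/\nu)^{\Theta(\nu)}$, uniformly for all $n\ge2\nu$.

For large $n/\nu$ one can do better. There are graphs on $a$ vertices with girth at least five and $\Omega(a^{3/2})$ edges, for instance the incidence graphs of projective planes. The complement of such a graph is gap-free, and its independence complex is the original graph. So it has $b=\Omega(a^{3/2})$, which is the lower bound of~\cite{ANT}. A disjoint union of $\nu$ copies has $\iota(G)=\nu$ and $b(G)\ge(cn/\nu)^{3\nu/2}$ for an absolute constant $c>0$.
\end{example}

\subsection{The case of gap-free graphs}

For real $x\ge0$, let $f(x)$ be the maximum of $b(G)$ over the gap-free graphs with at most $x$ vertices. The graph without vertices gives $f(0)=f(1)=1$.

\begin{lemma}\label{lem:private}
Let $G$ be gap-free, and let $A$ be an independent set with $|A|\ge2$. If $b(G-N[a])>0$ for every $a\in A$, then $G$ has a clique of size $|A|$ disjoint from $A$.
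\end{lemma}

\begin{proof}
If two vertices $w,w'\notin A$ are not adjacent, then $N(w)\cap A$ and $N(w')\cap A$ are comparable by inclusion. Indeed, otherwise there would be an induced matching with two edges.

Fix $a\in A$, and apply Lemma~\ref{lem:les}(b) to $\Ind(G-N[a])$ and the set $A-a$. We obtain an independent set $\tau$, disjoint from $A\cup N[a]$, such that the simplex on $(A-a)\setminus N(\tau)$ has non-zero homology. This means that $A-a\subseteq N(\tau)$. The sets $N(w)\cap A$ with $w\in\tau$ form a chain, so some $p(a)\in\tau$ satisfies $N(p(a))\cap A=A-a$. For distinct $a$ these neighborhoods are incomparable. Hence the vertices $p(a)$ are distinct and pairwise adjacent.
\end{proof}

\begin{lemma}\label{lem:cover}
If a gap-free graph $G$ has a vertex cover of size $q$, then $b(G)\le f(2q)$.
\end{lemma}

\begin{proof}
If $q=0$, then $b(G)\le1$. Let $q\ge1$, and let $A$ be the complement of the cover. As long as $|A|>q$, Lemma~\ref{lem:private} gives a vertex $a\in A$ with $b(G-N[a])=0$. By \eqref{eq:vertex}, we may delete it without changing $b(G)$. We end with at most $2q$ vertices.
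\end{proof}

The double counting in the next proof is similar to that used by Gy\'arf\'as, Hubenko and Solymosi~\cite{GHS} to find large cliques in graphs without induced four-cycles.

\begin{theorem}\label{thm:gapfree}
Every gap-free graph $G$ on $n\ge2$ vertices satisfies $b(G)=O(n^4\log^{20}n)$.
\end{theorem}

\begin{proof}
We first prove that
\begin{equation}\label{eq:gap}
b(G)\le f(n-1)+f(4n^{3/4}).
\end{equation}
Write $G_v:=G-N[v]$. By \eqref{eq:vertex}, we may assume that $b(G_v)>0$ for all $v$. Let $\alpha$ be the independence number of $G$. Then $G$ has a clique $Q$ of size $\alpha$. This is trivial for $\alpha=1$, and it follows from Lemma~\ref{lem:private} otherwise.

Let $\mu$ be the minimum over all $v$ of the matching number of $G_v$. Any two edges of a matching in $G$ are joined by a further edge. So each $G_v$ has at least $\mu+\binom\mu2\ge\mu^2/2$ edges.

For an edge $uw$ of $G$, the vertices $v$ such that $uw$ lies in $G_v$ form the set $V\setminus N[\{u,w\}]$. This set is independent, because $G$ is gap-free. It therefore has at most $\alpha$ elements, and at most one of them lies in $Q$. We count the pairs consisting of a vertex $v$ and an edge of $G_v$, first for all $v$ and then for $v\in Q$. This gives
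$$\frac{n\mu^2}2\le\frac{\alpha n^2}2\qquad\text{and}\qquad\frac{\alpha\mu^2}2\le\frac{n^2}2.$$
Multiplying the two inequalities yields $\mu\le n^{3/4}$. Hence some $G_v$ has a vertex cover of size at most $2n^{3/4}$. Now Lemma~\ref{lem:cover} and \eqref{eq:vertex} give \eqref{eq:gap}.

Summing \eqref{eq:gap} over $n$, we get $f(x)\le xf(4x^{3/4})$ for all real $x\ge1$. With $x=256y$ this reads
$$f(256y)\le256y\,f(256y^{3/4}).$$
For $y\ge2$, we iterate $t=\lceil\log_{4/3}\log_2y\rceil$ times and obtain $f(256y)\le256^ty^4f(512)$. Since $\log_{4/3}256<20$, the theorem follows.
\end{proof}

\section{Ideals with generators of higher degree}\label{sec:higher}

Theorem~\ref{thm:general} and Lemma~\ref{lem:intersection} are not specific to graphs. To apply them to other complexes we need a replacement for Lemma~\ref{lem:alekseev}. One is provided by Yolov~\cite{Yo}, who states it for the hypergraph of minimal non-faces and gives an explicit bound.

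\begin{lemma}[Yolov~\cite{Yo}]\label{lem:yolov}
For all $r$ and $k$ there is an integer $D$ with the following property. Let $\Delta$ be a complex on $m\ge2$ elements whose minimal non-faces have at most $r$ elements. If no minor of $\Delta$ is the independence complex of a matching with $k$ edges, then $\Delta$ has at most $m^D$ facets.
\end{lemma}

\begin{theorem}
Let $\mathcal C$ be a class of complexes, closed under isomorphism and minors, whose Stanley--Reisner ideals are generated in degrees at most $r$. The following are equivalent.
\begin{enumerate}
\item The number of generators of $I_\Delta^\vee$, for $\Delta\in\mathcal C$, is bounded by a polynomial in the number of variables.
\item The sum $B(\Delta)$ of all Betti numbers of $I_\Delta^\vee$, for $\Delta\in\mathcal C$, is bounded by a polynomial in the number of variables.
\item The independence complex of some matching does not belong to $\mathcal C$.
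\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 2 implies 1. Next, 1 implies 3, since a matching with $k$ edges has $2^k$ maximal independent sets. Lemma~\ref{lem:yolov} shows that 3 implies 1.

Assume 1, and choose an integer $D$ such that the members of $\mathcal C$ on $m\ge2$ elements have at most $m^D$ facets. By Lemma~\ref{lem:intersection}, they have at most $m^{rD}$ essential faces. Choose an integer $d\ge\max\{2,rD\}$ with $d^{rD}\le6^d$. For $m\ge d$ we have
$$m^{rD}=d^{rD}(m/d)^{rD}\le(6m/d)^d,$$
so Theorem~\ref{thm:general} gives 2.
\end{proof}

\section{Concluding remarks}\label{sec:last}

\subsection{Computing the resolution}

Computing $\reg(I_G)$ is NP-hard in general~\cite{Wo}. It becomes tractable when a matching is forbidden.

\begin{corollary}
Fix $\nu$ and a finite field. For graphs with $1\le\iota(G)\le\nu$, a minimal multigraded free resolution of $J_G$ can be computed in polynomial time. The same holds for $\reg(I_G)$ and for the Betti numbers of $\Ind(G)$.
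\end{corollary}

\begin{proof}
By Lemma~\ref{lem:alekseev} and~\cite{TIAS}, the minimal vertex covers can be listed in polynomial time. Let $\mathcal D$ be the set of unions of two of them, not necessarily distinct. By Lemma~\ref{lem:intersection}, every multidegree in the resolution belongs to $\mathcal D$.

Suppose that the resolution has been constructed up to a map $\varphi_i$. We store it as a scalar matrix whose rows and columns are labeled by multidegrees. For $U\in\mathcal D$, the part of $\ker\varphi_i$ in degree $U$ is the null space $Z_U$ of the columns whose labels are contained in $U$. Since the kernel is generated in degrees from $\mathcal D$, its minimal generators in degree $U$ are given by a basis of $Z_U$ modulo the sum of the $Z_{U'}$ with $U'\in\mathcal D$ and $U'\subsetneq U$. This determines $\varphi_{i+1}$.

There are at most $n$ steps, and all matrices have polynomial size by Theorem~\ref{thm:main1}. Finally, $\reg(I_G)=\operatorname{pd}(J_G)+1$ by Terai's formula~\cite[Theorem~5.59]{MS}, and the Betti numbers of $\Ind(G)$ are the numbers $\beta_{i,V}(J_G)$.
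\end{proof}

\subsection{Future directions}

We have not determined the exact exponent. For gap-free graphs it lies between $3/2$ and $4$, and we made no attempt to optimize the constant $48$ in general. It would be interesting to know whether $b(G)=O(n^{2\nu})$ whenever $\iota(G)\le\nu$, which would match the bound on the generators of $J_G$.

Theorem~\ref{thm:general} assumes that every minor has few essential faces compared with its own size. Is there an absolute constant $c$ such that every complex with $N$ essential faces has $B(\Delta)\le N^c$? A positive answer would bound the M\"obius function of a finite lattice by a polynomial in the number of its elements. See~\cite{Zi} for background on this extremal problem.

\end{document}
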